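\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Codegree conditions for tiling complete $k$-partite $k$-graphs of unbounded order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t_{k-1}(n,F)$ be the least minimum codegree that forces an $F$-factor in a $k$-graph on $n$ vertices, and let $K^k(m)$ be the complete $k$-partite $k$-graph with classes of size $m$. Hou, Liu and Ma proved that $t_2(n,K^3(m))\le n/2+m^{1/m}n^{1-1/m}$ for fixed $m$ and large $n$. We prove that
\[
t_{k-1}(n,K^k(m))\le n/2+(1+\eps)(n/2)^{1-1/m^{k-2}}
\]
for all $k\ge3$ and $m\ge2$, as soon as $n\ge 2^{m^{k-1}+Cm^{k-2}}$ with $C=C(k,\eps)$. Thus $m$ may be as large as $(1-o(1))(\log_2n)^{1/(k-1)}$. This order of growth is optimal, and the constant is the one that Erd\H os's bound gives for a single copy of $K^k(m)$. We also show that the error term has the right order for $K^3(3)$. A more general theorem covers unbalanced tiles $K=K^k(a_1,\ldots,a_k)$, and it is sharp both in the range and in the leading constant of the error term. In particular, if $a_1\le\cdots\le a_k=n^{o(1)}$ have a common factor and $a_{k-1}=o(a_k)$, then $t_{k-1}(n,K)=(\max\{1/2,\,n^{-1/(a_1\cdots a_{k-1})}\}+o(1))n$.
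\end{abstract}

\section{Introduction}
A {\it $k$-graph} $H$ consists of a vertex set $V(H)$ and a family of $k$-subsets of $V(H)$, its edges. An {\it $F$-tiling} in $H$ is a family of pairwise disjoint copies of a $k$-graph $F$, and it is an {\it $F$-factor} if it covers $V(H)$. The {\it minimum codegree} $\delta_{k-1}(H)$ is the least number of edges containing a set of $k-1$ vertices. When $|V(F)|$ divides $n$, let $t_{k-1}(n,F)$ be the least integer $t$ for which $\delta_{k-1}(H)\ge t$ forces an $F$-factor in every $k$-graph $H$ of order $n$. We write $[n]=\{1,\ldots,n\}$, and $h\mathbb N$ for the set of positive multiples of $h$.

For graphs, the threshold was found by Hajnal and Szemer\'edi~\cite{HS} when $F$ is a clique. After the work of Alon and Yuster~\cite{AY}, K\"uhn and Osthus~\cite{KO} determined it up to an additive constant for every fixed $F$. There are also results on blow-ups whose classes grow with $n$. Lang and Sanhueza-Matamala~\cite{LS} showed that minimum degree $(1/2+\eps)n$ forces a spanning blow-up of a cycle with classes of order $\log n$, and Wang and Wei~\cite{WW} obtained partitions of dense graphs into nearly balanced clique blow-ups of that order. As explained in~\cite{LS}, the corresponding method for hypergraphs gives classes of size only a power of $\log\log n$.

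Write $K^k(a_1,\ldots,a_k)$ for the {\it complete $k$-partite $k$-graph}, whose edges are the transversals of $k$ disjoint classes of sizes $a_1\le\cdots\le a_k$. If all classes have size $m$ we write $K^k(m)$. The following is part of a theorem of Mycroft; see Lang~\cite{Lang} for another approach.

\begin{thm}[\cite{My}]
Let $k\ge3$ and fix $K=K^k(a_1,\ldots,a_k)$. Then $t_{k-1}(n,K)\le n/2+o(n)$, with equality if $\gcd(a_1,\ldots,a_k)>1$.
\end{thm}

Mycroft conjectured that the error terms in his bounds are $O(1)$. Gao, Han and Zhao~\cite{GHZ} disproved this for tiles whose class sizes have coprime differences, and bounded the error for those tiles by a Tur\'an number. Their result does not apply to balanced tiles, which were treated for $k=3$ by Hou, Liu and Ma.

\begin{thm}[\cite{HLM}]\label{HLM}
For every $m\ge2$ there is $n_0$ such that
\[
t_2(n,K^3(m))\le \lceil n/2+m^{1/m}n^{1-1/m}\rceil
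\]
for all $n\in3m\mathbb N$ with $n\ge n_0$. Moreover, $t_2(n,K^3(2))\ge n/2+\sqrt{2n}/5-3$ for large $n$.
\end{thm}

In these hypergraph results the tile is fixed. It is natural to ask how large it can be. Erd\H os's argument~\cite{Er} finds one copy of $K^k(m)$ in a $k$-graph of density $1/2$ when $n\ge2^{(1+o(1))m^{k-1}}$. Our first result finds a whole factor in the same range. It also extends Theorem~\ref{HLM} to every uniformity and lowers its constant.

\begin{thm}\label{balanced}
For every $k\ge3$ and $\eps>0$ there is $C$ with the following property. Let $m\ge2$, and let $n\in km\mathbb N$ satisfy $n\ge2^{m^{k-1}+Cm^{k-2}}$. Then every $k$-graph $H$ of order $n$ with
\[
\delta_{k-1}(H)\ge n/2+(1+\eps)(n/2)^{1-1/m^{k-2}}
\]
has a $K^k(m)$-factor.
\end{thm}

The next proposition limits how far the error term and the range can be improved.

\begin{prop}\label{lower}
Fix $k\ge3$. The following hold as $n\to\infty$, uniformly over all $m\ge2$ with $n\in km\mathbb N$.
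\begin{itemize}
\item[(i)] $t_{k-1}(n,K^k(m))\ge n/2+(1-o(1))(n/4)^{1-1/\ell}$, where $\ell=\min\{m,3\}$.
\item[(ii)] $t_{k-1}(n,K^k(m))\ge n/2+\frac1{20}n^{1-k/m^{k-2}}$.
\item[(iii)] $t_{k-1}(n,K^k(m))\ge (n^{-k/m^{k-1}}-o(1))n$.
\end{itemize}
\end{prop}

By (iii), the conclusion of Theorem~\ref{balanced} fails for large $m$ when $n$ is about $2^{m^{k-1}/(k+1)}$. So the least admissible $n_0$ is $2^{\Theta(m^{k-1})}$. By (i) and (ii), the error term is $n^{1-\Theta(1/m^{k-2})}$ throughout the range of the theorem, and Mycroft's conjecture fails for every $K^k(m)$ with $k\ge3$ and $m\ge2$. For $k=3$ and $m\in\{2,3\}$ we get
\[
(1-o(1))(n/4)^{1-1/m}\le t_2(n,K^3(m))-n/2\le(1+o(1))(n/2)^{1-1/m}.
\]
This determines the order of the error term for $K^3(3)$. For $K^3(2)$ it reduces the ratio between the upper and lower bounds from $5$ to $\sqrt2$.

Theorem~\ref{balanced} is a case of a theorem on arbitrary class sizes. For $K=K^k(a_1,\ldots,a_k)$ we always write
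\[
h=a_1+\cdots+a_k,\qquad s=a_1\cdots a_{k-1},\qquad r=a_1\cdots a_{k-2}.
\]
Note that $s/h\le r\le s^{1-1/(k-1)}$. The {\it Zarankiewicz number} $z(\nu;a_1,\ldots,a_{k-1})$ is the largest size of a subset of $[\nu]^{k-1}$ containing no product $A_1\times\cdots\times A_{k-1}$ with $|A_i|=a_i$. Put
\[
\zeta(n,K)=z(\nu;a_1,\ldots,a_{k-1})/\nu^{k-2},\qquad\text{where }\nu=\lceil n/2\rceil .
\]

\begin{thm}\label{general}
For every $k\ge3$ and $\eps>0$ there is $C$ with the following property. Let $K=K^k(a_1,\ldots,a_k)$, let $1/2\le p\le1-\eps$, and let $n\in h\mathbb N$ satisfy
\begin{equation}\label{range}
n\ge h^C\,2^{6s/h}\,p^{-s}.
\end{equation}
Then every $k$-graph $H$ of order $n$ with
\begin{equation}\label{codeg}
\delta_{k-1}(H)\ge\max\{pn,\ n/2+(1+\eps)\zeta(n,K)+4h^2\}
\end{equation}
has a $K$-factor.
\end{thm}

For sufficiently unbalanced tiles there are matching lower bounds. They show that neither the exponent $s$ of $1/p$ in (\ref{range}) nor the term $\zeta(n,K)$ in (\ref{codeg}) can be multiplied by a constant less than $1$.

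\begin{thm}\label{sharp}
(i) Fix $k\ge3$. Let $K=K^k(a_1,\ldots,a_k)$ depend on $n\in h\mathbb N$, with $\gcd(a_1,\ldots,a_k)>1$, $a_k=n^{o(1)}$ and $a_{k-1}=o(a_k)$. Then
\[
t_{k-1}(n,K)=\big(\max\{1/2,\ n^{-1/s}\}+o(1)\big)n .
\]
The upper bound holds without the assumption $a_{k-1}=o(a_k)$.

(ii) For fixed even integers $b\ge4$ and $c\ge2b$,
\[
t_2(n,K^3(2,b,c))=n/2+(1+o(1))\sqrt{(b-1)n/2}.
\]
\end{thm}

Some gaps remain for balanced tiles. We do not determine the leading constant of the error term for $K^3(2)$ or $K^3(3)$, nor its exact exponent in the other cases. By Theorem~\ref{general}, an error term of order $n^{1-1/m}$ for $K^3(m)$ would imply $z(n;m,m)=\Theta(n^{2-1/m})$, which is a well-known open problem for $m\ge4$. Also, our bounds on $\log n_0$ differ by a factor of about $k$. This is the gap between Erd\H os's bound and the random construction for a single copy.

Most of our lower bounds start from the usual parity obstruction, as in~\cite{HLM,My}.

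\begin{cons}\label{parity}
For disjoint sets $A$ and $B$, call a $k$-subset $e$ of $A\cup B$ even or odd according to the parity of $|e\cap B|$. Let $\mathcal B^k[A,B]$ be the $k$-graph formed by the even sets.
\end{cons}

Its minimum codegree is at least $\min\{|A|,|B|\}-k+1$. We call a class of a copy of $K$ {\it mixed} if it meets both $A$ and $B$.

We end the introduction with some notation. Let $H$ be a $k$-graph on $V$. For a $(k-1)$-set $S$, let $N(S)$ be the set of vertices that form an edge with $S$. We use the same notation for tuples with distinct entries. The {\it link} $L(v)\subseteq V^{k-1}$ is the set of ordered $(k-1)$-tuples that form an edge with $v$. If $E$ is a subset of a given product of finite sets, then $d(E)$ is its density in that product.

\section{Lemmas and proofs of main results}
We begin with the lower bounds. Hou, Liu and Ma~\cite{HLM} added odd edges of one type to $\mathcal B^3[A,B]$, taking them from a construction of Mubayi~\cite{Mu}. We add odd edges of all types, and use labels modulo $4$ to control how they interact.

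\begin{cons}\label{sum}
Let $g\in\{2,4\}$, let $\Sigma$ be a subset of a finite abelian group $\Gamma$, and let $V\subseteq\mathbb Z_g\times\Gamma$. The first coordinate of a vertex is its label. Let $A$ and $B$ be the sets of vertices with even and odd labels, respectively. Form $H$ from $\mathcal B^k[A,B]$ by adding every $k$-subset of $V$ whose sum lies in $\{1\}\times\Sigma$.
\end{cons}

\begin{fact}\label{sumfact}
Suppose that $n/g+2\le|\Gamma|\le(1+o(1))n/g$ and $|\Sigma|\ge n^{1/3}$.
\begin{itemize}
\item[(a)] We can choose $V$ so that $|V|=n$, $|B|$ is odd and $\delta_{k-1}(H)\ge n/2+(1-o(1))|\Sigma|$.
\item[(b)] If all transversals of disjoint nonempty sets $P_1,\ldots,P_k\subseteq V$ are odd edges, then $\Sigma$ contains a sumset $P_1'+\cdots+P_k'$ with $|P_i'|=|P_i|$.
\end{itemize}
\end{fact}
\begin{proof}
Choose integers $n_i$, $i\in\mathbb Z_g$, within $2$ of $n/g$, so that their sum is $n$ and their sum over odd $i$ is odd. Let $V$ contain a uniformly random $n_i$-subset of $\{i\}\times\Gamma$ for each $i$. By Hoeffding's inequality~\cite{Ho} and a union bound, with high probability each translate of $\{1\}\times\Sigma$ has $(1-o(1))|\Sigma|$ elements in $V$. This gives (a). In (b), all transversals have label sum $1$, so the label is constant on each $P_i$. Let $P_i'$ be the projection of $P_i$ to $\Gamma$.
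\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{lower}]
(i) By the prime number theorem there is an odd prime $q$ with $n/4+2\le q^\ell\le(1+o(1))n/4$. Let $\Gamma=\mathbb F_q^\ell$. There is a set $\Sigma\subseteq\Gamma$ of size $(1+o(1))q^{\ell-1}$ that contains no sum of two $\ell$-sets. For $\ell=2$ take the parabola $\{(x,x^2)\}$, in which each nonzero difference occurs at most once. For $\ell=3$ take the sphere $x^2+y^2+z^2=\alpha$, where $-\alpha$ is a non-residue. Brown~\cite{Br} showed that it has $q^2-q$ points and that three distinct translates of it share at most two points.

Take $H$ from Fact~\ref{sumfact} with $g=4$. A sum of two $2$-sets in $\Gamma$ has at least three elements. Hence a sum of two nonempty sets of total size greater than $m$ has at least $\ell$ elements. By Fact~\ref{sumfact}(b), $H$ has the following property.
\begin{itemize}
\item[$(*)$] If all transversals of disjoint nonempty sets $P_1,\ldots,P_k$ are odd edges and $|P_3|=m$, then $|P_1|+|P_2|\le m$.
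\end{itemize}
Since $|B|$ is odd, it suffices to show that every copy of $K^k(m)$ has an even number of vertices in $B$. We consider the number of its mixed classes.

If no class is mixed, then all edges have the same parity, and they are even by $(*)$. So an even number of classes lie in $B$. If exactly one class is mixed, then one of its vertices lies only in odd edges of the copy, contrary to $(*)$.

Suppose that exactly two classes are mixed, with $b_1$ and $b_2$ vertices in $B$, and that $j$ other classes lie in $B$. If $j$ is even, then $(*)$ gives $b_1+(m-b_2)\le m$ and $(m-b_1)+b_2\le m$, so $b_1=b_2$. If $j$ is odd, then it gives $b_1+b_2\le m$ and $(m-b_1)+(m-b_2)\le m$, so $b_1+b_2=m$. In both cases $b_1+b_2+jm$ is even.

Finally, suppose that at least three classes are mixed. Pick $x_i\in A$ and $y_i\in B$ in the $i$th of them for $i\in[3]$, and pick one vertex in each of the other $k-3$ classes. These vertices span eight edges of the copy, four of them odd. Each $x_i$ and each $y_i$ lies in two of the odd edges, and each other chosen vertex lies in all four. The labels of the six vertices $x_i,y_i$ have odd sum, so the label sums of the four odd edges add up to $2$ modulo $4$. But each of them is $1$, a contradiction.

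(ii) By (i) we may assume that $k/m^{k-2}<1/2$. Choose $|B|\in\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ not divisible by $m$, and let $|A|=n-|B|$. Add each odd set to $\mathcal B^k[A,B]$ independently with probability $\pi=\frac13n^{-k/m^{k-2}}$. Each $(k-1)$-set lies in at least $n/3$ odd sets. By Chernoff's bound, with high probability the minimum codegree is at least $n/2-k+\pi n/6$, which exceeds the claimed bound. A copy of $K^k(m)$ with a mixed class has at least $m^{k-1}$ odd edges, so such a copy exists with probability at most $n^{km}\pi^{m^{k-1}}\le1/3$. If there is none, then there is no factor, since $m\nmid|B|$.

(iii) We show more generally that, uniformly over all $K=K^k(a_1,\ldots,a_k)$,
\begin{equation}\label{random}
t_{k-1}(n,K)\ge\big(n^{-h/(sa_k)}-o(1)\big)n.
\end{equation}
Fix $\eps>0$ and put $\pi=n^{-h/(sa_k)}-\eps$, which we may assume is positive. The random $k$-graph with edge probability $\pi$ contains $K$ with probability at most $n^h\pi^{sa_k}\le1-\eps$. With high probability its minimum codegree is at least $(\pi-\eps)n$.
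\end{proof}

We turn to the upper bounds. The proof uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, but the size of the tile affects both of its steps. First, the density of copies of $K^k(m)$ can be about $2^{-m^k}$, which may be smaller than every fixed power of $1/n$. So we cannot select absorbers by sampling, and we use Montgomery's template~\cite{Mo} in the manner of Nenadov and Pehova~\cite{NP}. Second, near the end of the range we cannot guarantee even one more tile once the density of the uncovered set drops noticeably. We therefore choose the tiles so that the uncovered set keeps its relative minimum codegree.

\medskip
\noindent{\bf Setup.} Let $K,p,n,H$ be as in Theorem~\ref{general}, and let $V=V(H)$. Choose $\gamma_0>0$ small in terms of $k$ and $\eps$, and then $C$ large in terms of $k,\eps$ and $\gamma_0$. Put
\[
\eta=\frac1{100s},\qquad\gamma=\frac{\gamma_0}{s^2},\qquad\rho=\frac{\gamma}{10^5kh^3},\qquad\xi=\frac{\eta\rho}{2h},\qquad\beta=\frac{\eta\xi}8 .
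\]
These numbers decrease from left to right. Since $h\ge3$ and $s\le h^{k-1}$, we have
\begin{equation}\label{P1}
n\ge3^C\qquad\text{and}\qquad h\le1/\beta\le h^{C/10}\le n^{1/10}.
\end{equation}
We use (\ref{P1}) without comment to discard lower-order terms. We also have
\begin{equation}\label{P2}
\beta^2n\ge h\Big(\frac{2^{k+4}}{\eta\gamma}\Big)^{r}
\qquad\text{and}\qquad
2^{-6s/h}(p-4\eta)^s\beta^2n\ge h .
\end{equation}
Indeed, (\ref{range}) gives $s\le(\ln n)/\eps$. As $r\le s^{1-1/(k-1)}$, it follows that $(2^{k+4}/(\eta\gamma))^r=n^{o(1)}$, which gives the first inequality. The second follows from (\ref{range}), (\ref{P1}) and $(p-4\eta)^s\ge p^s/2$.

Call a nonempty set $Z\subseteq V$ {\it $\theta$-rich} if $|N(S)\cap Z|\ge(p-\theta)|Z|$ for every $(k-1)$-set $S\subseteq V$. Then $V$ is $0$-rich. Deleting at most $\theta'|Z|$ vertices from a $\theta$-rich set $Z$, where $\theta'<1$, leaves a $(\theta+\theta')$-rich set.

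Call $W\subseteq V$ {\it absorbing} if $|W|\le\gamma n$ and $H[W\cup U]$ has a $K$-factor for every $U\subseteq V\setminus W$ such that $|U|\le2\xi n$ and $h$ divides $|W|+|U|$.

Let $J$ be the graph on $V$ in which $u$ and $v$ are adjacent when $d(L(u)\cap L(v))\ge2\gamma$. Call $H$ {\it extremal} if $J$ can be disconnected by deleting at most $\gamma n/k$ vertices.

\begin{lem}[Almost tiling lemma]\label{almost}
If $Z_0$ is $(\eta/2)$-rich, then $H[Z_0]$ has a $K$-tiling that misses fewer than $2\xi n$ vertices.
\end{lem}

\begin{lem}[Absorption lemma]\label{absorb}
If $H$ is not extremal, then it has an absorbing set.
\end{lem}

\begin{lem}\label{extremal}
If $H$ is extremal, then it has an absorbing set.
\end{lem}

The explicit error terms come from the following estimate, which does not depend on the setup.

\begin{lem}\label{zeta}
Fix $k\ge3$ and $\Lambda>0$. Uniformly over all $K$ with $a_{k-2}\ge2$ and $s\le\Lambda\ln n$,
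\[
\zeta(n,K)\le(1+o(1))(a_{k-1}-a_{k-2}+1)^{1/r}(n/2)^{1-1/r}.
\]
\end{lem}

\begin{proof}[\bf Proof of Theorems~\ref{balanced} and \ref{general}]
By Lemmas~\ref{absorb} and~\ref{extremal}, $H$ has an absorbing set $W$. The set $V\setminus W$ is $\gamma$-rich and $\gamma\le\eta/2$, so Lemma~\ref{almost} tiles it apart from a set $U$ of size less than $2\xi n$. Since $h$ divides $n$, it divides $|W|+|U|$. Hence $H[W\cup U]$ has a $K$-factor, and Theorem~\ref{general} follows.

For Theorem~\ref{balanced}, assume that $\eps<1$ and apply Theorem~\ref{general} with $\eps/2$, $p=1/2$ and $K=K^k(m)$. Here $h^C2^{6s/h}\le2^{C'm^{k-2}}$ for some $C'=C'(k,\eps)$. Also $s\le\log_2n$ and $4h^2\le4n^{1/5}$. After increasing $C'$, Lemma~\ref{zeta} gives
\[
(1+\eps/2)\zeta(n,K)+4h^2\le(1+\eps)(n/2)^{1-1/m^{k-2}}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{sharp}]
(i) No copy of $K$ in $\mathcal B^k[A,B]$ has a mixed class. Taking $|B|=n/2+O(1)$ not divisible by $\gcd(a_1,\ldots,a_k)$ gives $t_{k-1}(n,K)\ge n/2-O(1)$. If $a_{k-1}=o(a_k)$, then $h/a_k\to1$. Since $x^{1+o(1)}=x+o(1)$ uniformly on $[0,1]$, (\ref{random}) completes the lower bound.

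For the upper bound, fix a small $\eps>0$ and put $p=\max\{1/2,n^{-1/s}\}+\eps$. If $p>1-\eps$, then $t_{k-1}(n,K)\le n\le(p+\eps)n$. Otherwise $s\le(\ln n)/\eps$, so $r=o(\ln n)$ and $h^C2^{6s/h}=n^{o(1)}$. On the other hand,
\[
np^s\ge(1+\eps)^s\max\{n2^{-s},1\}\ge(1+\eps)^{\log_2n}.
\]
Thus (\ref{range}) holds for large $n$. Lemma~\ref{zeta} gives $\zeta(n,K)=o(n)$, and $h^2=o(n)$. So $t_{k-1}(n,K)\le\lceil pn\rceil$ by Theorem~\ref{general}.

(ii) The upper bound follows from Theorem~\ref{general} and Lemma~\ref{zeta}. For the lower bound we use a quotient construction of the kind introduced by F\"uredi~\cite{Fu2}. By the prime number theorem for progressions, there is a prime $q\equiv1\pmod{b-1}$ with
\[
n/2+2\le q(q-1)/(b-1)\le(1+o(1))n/2.
\]
Let $T$ be the subgroup of $\mathbb F_q^*$ of order $b-1$, let $\Gamma=\mathbb F_q\times(\mathbb F_q^*/T)$, and let $\Sigma=\{(x,xT):x\in\mathbb F_q^*\}$. Then $|\Sigma|=(1+o(1))\sqrt{(b-1)n/2}$. Distinct $x,y\in\mathbb F_q^*$ are determined by $x-y$ and $x/y$, so each nonzero difference occurs at most $b-1$ times in $\Sigma$. Hence $\Sigma$ contains no sum of a $2$-set and a $b$-set.

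Take $H$ from Fact~\ref{sumfact} with $g=2$. Consider a copy of $K^3(2,b,c)$ with classes $A_1,A_2,A_3$, and let $P_i$ be a largest set among $A_i\cap A$ and $A_i\cap B$. Then $|P_2|\ge2$ and $|P_3|\ge b$. Suppose that some class is mixed, and let $A_i$ be the first one. Some vertex of $A_i$ forms only odd edges with the two sets $P_j$, $j\ne i$. For each of $i=1,2,3$, one of these sets has size at least $2$ and the other has size at least $b$. This contradicts Fact~\ref{sumfact}(b). So every copy has an even number of vertices in $B$, and there is no factor.
\end{proof}

Section 3 proves Lemmas~\ref{zeta} and~\ref{almost}. Lemma~\ref{absorb} is proved in Section 4, and Lemma~\ref{extremal} in Section 5.

\section{Almost tiling lemma}
We first give a relative form of the convexity argument of K\H ov\'ari, S\'os and Tur\'an~\cite{KST} and Erd\H os~\cite{Er}. In it, the size of the last class depends only on the density of $E$ relative to $G$, even when $G$ itself is sparse.

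\begin{lem}\label{step}
Let $Z,Y,Z'$ be nonempty finite sets, $G\subseteq Z\times Y$ and $E\subseteq G\times Z'$. Let $a\ge1$ be an integer, and suppose that $d(E)\ge\alpha\, d(G)+\sigma$, where $\alpha\ge0$ and $\sigma\ge a/|Z|$. Then there are an $a$-set $A\subseteq Z$ and sets $G'\subseteq Y$ and $E'\subseteq G'\times Z'$ such that $A\times E'\subseteq E$ and
\[
d(E')\ge\alpha^ad(G')+(\sigma-a/|Z|)^a .
\]
All densities are taken in the full products.
\end{lem}
\begin{proof}
Let $g(y)$ be the proportion of $x\in Z$ with $(x,y)\in G$, and $e(y,z)$ the proportion with $(x,y,z)\in E$. Let $e(y)$ be the average of $e(y,z)$ over $z\in Z'$. Put $u(y)=e(y)-a/|Z|-\alpha g(y)$ and $Y'=\{y:u(y)\ge0\}$. For a uniformly random $a$-set $A\subseteq Z$, let
\[
G'=\{y\in Y':A\times\{y\}\subseteq G\},\qquad E'=\{(y,z)\in Y'\times Z':A\times\{(y,z)\}\subseteq E\}.
\]
Fix $y\in Y'$. Then $\Pr[y\in G']\le g(y)^a$ and $\Pr[(y,z)\in E']\ge(e(y,z)-a/|Z|)_+^a$, where $x_+=\max\{x,0\}$. By convexity, the average of the latter probability over $z$ is at least
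\[
(\alpha g(y)+u(y))^a\ge\alpha^ag(y)^a+u(y)^a.
\]
So the expectation of $d(E')-\alpha^ad(G')$ is at least the average of $u(y)_+^a$ over $Y$. By convexity again, this is at least $(\sigma-a/|Z|)^a$.
\end{proof}

\begin{lem}\label{box}
Let $j\ge2$, let $b_1,\ldots,b_{j-1}$ be positive integers, and let $\alpha,\sigma>0$. Suppose that $G\subseteq Z_1\times\cdots\times Z_{j-1}$ and $E\subseteq G\times Z_j$ satisfy $d(E)\ge\alpha\, d(G)+\sigma$, and that $|Z_i|\ge b_i(2^j/\sigma)^{b_1\cdots b_{j-2}}$ for $i<j$. Then $E$ contains a product $A_1\times\cdots\times A_j$ with $|A_i|=b_i$ for $i<j$ and $|A_j|>\alpha^{b_1\cdots b_{j-1}}|Z_j|$.
\end{lem}
\begin{proof}
Put $\sigma_1=\sigma$ and $\sigma_{i+1}=(\sigma_i/2)^{b_i}$. By induction, $\sigma_i/2\ge(\sigma/2^i)^{b_1\cdots b_{i-1}}\ge b_i/|Z_i|$ for $i<j$. So we can apply Lemma~\ref{step} to the coordinates $1,\ldots,j-1$ in turn, using $\sigma_i$ in step $i$. In the last step $Y$ is a single point. We obtain $A_1,\ldots,A_{j-1}$, a subset $G'$ of that one-point set, and $E'\subseteq G'\times Z_j$ with $d(E')\ge\alpha^{b_1\cdots b_{j-1}}d(G')+\sigma_j$. Then $E'$ is nonempty, so $d(G')=1$, and we take $A_j=E'$.
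\end{proof}

\begin{proof}[Proof of Lemma~\ref{zeta}]
Put $a=a_{k-2}$, $b=a_{k-1}$ and $\nu=\lceil n/2\rceil$. F\"uredi's bound~\cite{Fu1} (see also~\cite{Ni}) states that, for $2\le a\le b\le\nu$,
\[
z(\nu;a,b)\le(b-a+1)^{1/a}\nu^{2-1/a}+a\nu^{2-2/a}+a\nu .
\]
As $a^2\le\Lambda\ln n$, the right side is $(1+o(1))(b-a+1)^{1/a}\nu^{2-1/a}$.

Fix $\eps>0$ and let $E\subseteq[\nu]^{k-1}$ have density at least $x=(1+\eps)((b-a+1)/\nu)^{1/r}$. Put $\theta=b/\sqrt\nu=o(1)$. Apply Lemma~\ref{step} with $\alpha=0$ to the first $k-3$ coordinates in turn. Step $i$ turns a density $\sigma\ge\nu^{-1/2}$ into a density of at least $((1-\theta)\sigma)^{a_i}$. Since $a_1\cdots a_{k-3}=r/a\le r/2$, induction shows that the density after step $i$ is at least $((1-\theta)^ix)^{a_1\cdots a_i}\ge\nu^{-1/2}$. We end with a subset of $[\nu]^2$ of density at least $(1+\eps/2)((b-a+1)/\nu)^{1/a}$. It contains a product of an $a$-set and a $b$-set, so $E$ contains the required product.
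\end{proof}

From now on we work in the setup of Section 2. The next lemma says that, for any weighting of a rich set, some tile has at most about the average weight.

\begin{lem}\label{light}
Let $Z$ be $\eta$-rich with $|Z|\ge\xi n$, and let $w:Z\to[0,1]$ have average $\bar w$. Then $H[Z]$ contains a copy of $K$ of total weight at most $h(\bar w+\beta)$.
\end{lem}
\begin{proof}
Let $U$ consist of the $\lceil\beta|Z|\rceil$ lightest vertices, and let $w_0$ be the largest weight in $U$. Let $\mu$ be the average of $w'=(w-w_0)_+$ on $Z$. The function $w_0+w'=\max\{w,w_0\}$ differs from $w$ on fewer than $\beta|Z|$ vertices, so $w_0+\mu\le\bar w+\beta$. Call an $a_1$-subset of $Z$ {\it light} if its $w'$-weight is at most $h\mu$. As $w'$ vanishes on $U$, it suffices to find a copy of $K$ whose first class is light and whose other classes lie in $U$.

Let $S$ be a $(k-1)$-subset of $U$. A random $a_1$-subset of $N(S)\cap Z$ has expected $w'$-weight at most $a_1\mu/(p-\eta)\le2.1a_1\mu$. By Markov's inequality it is light with probability at least $1-2.1a_1/h\ge2^{-6a_1/h}$, where we used $a_1/h\le1/3$. So the light subsets of $N(S)$ form a proportion at least $2^{-6a_1/h}(p-2\eta)^{a_1}$ of all $a_1$-subsets of $Z$.

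By averaging, there is a light set $A_1$ for which the set $E=U^{k-1}\cap\bigcap_{v\in A_1}L(v)$ has density at least
\[
(1-k^2/|U|)\,2^{-6a_1/h}(p-2\eta)^{a_1}\ge2^{-6a_1/h}(p-3\eta)^{a_1}\ge\alpha+\sigma
\]
in $U^{k-1}$, where $\alpha=2^{-6a_1/h}(p-4\eta)^{a_1}$ and $\sigma=\eta10^{-a_1}$. Apply Lemma~\ref{box} with $j=k-1$, $G=U^{k-2}$ and $b_i=a_{i+1}$. Its size condition holds by (\ref{P2}), because $|U|\ge\beta^2n$ and $(2^{k-1}/\sigma)^{r/a_1}\le(2^{k+4}/\eta)^r$. We obtain $A_2\times\cdots\times A_k\subseteq E$ with $|A_i|=a_i$ for $i<k$ and
\[
|A_k|>\alpha^{s/a_1}|U|=2^{-6s/h}(p-4\eta)^s|U|\ge h .
\]
Every member of $A_1\times\cdots\times A_k$ is an edge, so these sets are disjoint and contain the required copy.
\end{proof}

We now remove tiles greedily, guided by an exponential potential. Such potentials are standard in derandomized rounding; see Young~\cite{Yo}.

\begin{proof}[Proof of Lemma~\ref{almost}]
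Put $\lambda=\beta\xi n/h$. For nonempty $Z\subseteq V$ let
\[
f_S(Z)=\frac{|N(S)\cap Z|}{|Z|},\qquad\Phi(Z)=\sum_Se^{-\lambda f_S(Z)},
\]
where $S$ runs over the $(k-1)$-subsets of $V$.

Suppose that $Z$ is $\eta$-rich and $|Z|\ge2\xi n$. Put $\mu_S=e^{-\lambda f_S(Z)}/\Phi(Z)$ and $w(v)=\sum_{S:\,v\in N(S)}\mu_S$ for $v\in Z$. Then $0\le w\le1$ and $\bar w=\sum_S\mu_Sf_S(Z)$. Let $Q$ be the vertex set of the copy given by Lemma~\ref{light}, and put
\[
y_S=\lambda\big(f_S(Z)-f_S(Z\setminus Q)\big)=\lambda\,\frac{|N(S)\cap Q|-hf_S(Z)}{|Z|-h}.
\]
Since $|Z|-h\ge\xi n$, we have $|y_S|\le\beta$ and
\[
\sum_S\mu_Sy_S=\lambda\,\frac{w(Q)-h\bar w}{|Z|-h}\le\beta^2.
\]
Using $e^y\le1+y+y^2$ for $|y|\le1$, we get
\[
\Phi(Z\setminus Q)=\Phi(Z)\sum_S\mu_Se^{y_S}\le e^{2\beta^2}\Phi(Z).
\]

Start from $Z_0$, for which $\Phi(Z_0)\le n^ke^{-\lambda(p-\eta/2)}$. Repeat this step while the uncovered set is $\eta$-rich and has at least $2\xi n$ vertices. There are at most $n/h$ steps, so every set $Z$ that we reach satisfies
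\[
f_S(Z)\ge-\frac{\ln\Phi(Z)}\lambda\ge p-\frac\eta2-\frac{kh\ln n}{\beta\xi n}-\frac{2\beta}\xi\ge p-\eta
\]
for all $S$. Thus $Z$ stays $\eta$-rich, and the process stops only when $|Z|<2\xi n$.
\end{proof}

\section{Absorption lemma}
We start with three lemmas that are also used in the extremal case. For a nonempty set $D\subseteq V$, a {\it $D$-connector} is a set $Q\subseteq V\setminus D$ such that $H[Q\cup\{v\}]$ has a $K$-factor for each $v\in D$. When this factor is used, we say that $Q$ {\it takes} $v$. For $|D|=2$ these are the connectors of Lo and Markstr\"om~\cite{LM}.

\begin{lem}\label{connect}
Let $Z$ be $\eta$-rich with $|Z|\ge\xi n$, and let $D\subseteq V\setminus Z$ be nonempty. If $G=Z^{k-1}\cap\bigcap_{v\in D}L(v)$ has at least $\gamma|Z|^{k-1}$ elements, then $Z$ contains a $D$-connector of size $h-1$.

In particular, suppose that $d(\bigcap_{v\in D}L(v))\ge2\gamma$, $D\subseteq F$ and $|F|\le\gamma n/k$. Then there is a $D$-connector of size $h-1$ disjoint from $F$.
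\end{lem}
\begin{proof}
Let $E=\{(S,z):S\in G,\ z\in N(S)\cap Z\}\subseteq Z^k$. Then $d(E)\ge(p-2\eta)d(G)+\eta\gamma$. By Lemma~\ref{box} and (\ref{P2}), $E$ contains a product $A_1\times\cdots\times A_k$ with $|A_i|=a_i$. This is a copy of $K$ with $A_1\times\cdots\times A_{k-1}\subseteq G$. Deleting one vertex of $A_k$ leaves a $D$-connector. For the second statement take $Z=V\setminus F$, and note that at most $\gamma n^{k-1}$ tuples meet $F$.
\end{proof}

\begin{lem}\label{reservoir}
If $|F|\le\gamma n$, then there is a set $R\subseteq V\setminus F$ of size $2\lceil\rho n\rceil$ with the following property. For every $U\subseteq V\setminus R$ with $|U|\le2\xi n$, there is $B\subseteq R$ such that $|B|=(h-1)|U|\le|R|/2$ and $H[U\cup B]$ has a $K$-factor.
\end{lem}
\begin{proof}
The set $V\setminus F$ is $(\eta/4)$-rich. By Hoeffding's inequality, a random subset $R$ of the given size fails to be $(\eta/2)$-rich with probability at most $n^k\exp(-\eta^2|R|/8)<1$. Fix an $(\eta/2)$-rich $R$.

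Cover the vertices $u\in U$ one at a time. At most $2\xi nh\le\eta|R|/2$ vertices of $R$ are ever used, so the unused part $Z$ of $R$ is $\eta$-rich and $|Z|\ge\xi n$. Choosing $k-2$ vertices of $Z$ and then a neighbour shows that $|L(u)\cap Z^{k-1}|\ge|Z|^{k-1}/3$. So Lemma~\ref{connect} applies with $D=\{u\}$.
\end{proof}

Call $X\subseteq V$ {\it closed} if $|X|\ge n/3$ and the following holds. For every $D\subseteq X$ with $1\le|D|\le100$ and every $F\supseteq D$ with $|F|\le\gamma n/(2k)$, there is a $D$-connector of size at most $400h^2$ disjoint from $F$.

\begin{lem}\label{template}
Let $X$ be closed and let $Y\subseteq X$ have even size at least $\rho n$. Let $F\supseteq Y$ satisfy $|F|+700h^2|Y|\le\gamma n/(2k)$. Then there is a set $T\subseteq V\setminus F$ with $|T|\le700h^2|Y|$ such that $H[T\cup Y']$ has a $K$-factor for every $Y'\subseteq Y$ of size $|Y|/2$.
\end{lem}
\begin{proof}
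We use the following result of Montgomery~\cite{Mo} (see also \cite[Lemma 2.3]{NP}). For every sufficiently large $\ell$ there is a bipartite graph of maximum degree at most $100$, with classes $I$ and $Y\cup Y^+$ where $|I|=3\ell$ and $|Y|=|Y^+|=2\ell$, which has a perfect matching between $I$ and $Y'\cup Y^+$ for every $\ell$-subset $Y'$ of $Y$.

Take $\ell=|Y|/2$ and choose $Y^+\subseteq X\setminus F$. For each $i\in I$ in turn, choose a connector $Q_i$ of size at most $400h^2$ for the neighbourhood of $i$, avoiding $F\cup Y^+$ and the earlier connectors. Put $T=Y^+\cup\bigcup_iQ_i$, so that $|T|\le(1+600h^2)|Y|$. Given $Y'$, let each $Q_i$ take the vertex matched to $i$.
\end{proof}

The codegree condition gives
\begin{equation}\label{link}
d(L(v))\ge1/2-\gamma\qquad\text{for every }v\in V.
\end{equation}
So $J$ has no independent set of size three, since the three links would have a union of density at least $3/2-9\gamma>1$.

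\begin{proof}[Proof of Lemma~\ref{absorb}]
By (\ref{link}) and Lemma~\ref{connect} with $|D|=1$, there is a copy of $K$ avoiding any given set of at most $\gamma n/k-1$ vertices.

\begin{claim}\label{closed}
$V$ is closed.
\end{claim}
\noindent{\it Proof of Claim~\ref{closed}:}
Let $D$ and $F$ be as in the definition. We choose at most $400h^2$ new vertices, so the set of used vertices, including $F$, always has size less than $\gamma n/k-1$.

First, any two vertices $x,y$ have a connector consisting of at most $3h-1$ new vertices. Indeed, as $H$ is not extremal, $J$ stays connected when the used vertices other than $x$ and $y$ are deleted. A shortest $x$--$y$ path in the remaining graph is induced, so it has at most three edges. Choose disjoint new connectors for these edges by Lemma~\ref{connect}. Together with the inner vertices of the path they form an $\{x,y\}$-connector: either each takes the end of its edge nearer to $x$, or each takes the end nearer to $y$.

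Now choose a new $(h-1)$-set $P$. For each $v\in D$, choose a new copy $K_v$ of $K$, pair its vertices with those of $P\cup\{v\}$, and choose a new connector for each of the $h$ pairs. The set $Q$ of all new vertices has size at most $h+300h^2$. To tile $Q\cup\{v\}$, use $K_v$ and let the connectors chosen for $v$ take the vertices of $P\cup\{v\}$. For each $u\in D\setminus\{v\}$, let the connectors chosen for $u$ take the vertices of $K_u$. \quad\rule{1mm}{2mm}

\medskip
Take $R$ from Lemma~\ref{reservoir} with $F=\emptyset$, and put $M=3|R|$. Choose $2M$ disjoint copies of $K$ outside $R$, and let $Y$ consist of $R$ and their vertices. Then $|Y|$ is even and $|Y|\le13h|R|$. There is room for these copies and for Lemma~\ref{template}, because
\begin{equation}\label{room}
(1+700h^2)\cdot13h|R|+3h^2\le10^4h^3|R|\le\gamma n/(2k).
\end{equation}
Take $T$ from Lemma~\ref{template} with $X=V$ and $F=Y$. We show that $W=Y\cup T$ is absorbing.

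Let $U$ be as in the definition, and take $B$ from Lemma~\ref{reservoir}. Since $h$ divides both $|T|+|Y|/2$ and $|W|+|U|$, we have $|R|/2\equiv-|U|\equiv|B|\pmod h$. So $j=(|R|/2-|B|)/h$ is an integer, and $0\le j\le M$. Tile $U\cup B$ and use $M+j$ of the chosen copies. This covers exactly half of $Y$, and the other half is tiled together with $T$.
\end{proof}

\section{Extremal case}
In this section we prove Lemma~\ref{extremal}. We first show that $H$ is close to a parity construction. We then find a few connectors across its two sides, which is the only place where the term $\zeta(n,K)$ is needed. The final count follows the lattice viewpoint of Keevash and Mycroft~\cite{KM} and Han~\cite{Han}.

As $H$ is extremal, there is a partition $V=F_0\cup X_0\cup X_1$ such that $|F_0|\le\gamma n/k$, both $X_i$ are nonempty, and $J$ has no edge between them. For $u\in X_0$ and $v\in X_1$, the symmetric difference of $L(v)$ and the complement of $L(u)$ has density
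\[
1-d(L(u))-d(L(v))+2d(L(u)\cap L(v))\le6\gamma
\]
by (\ref{link}). Let $L_0$ be the link of a fixed vertex of $X_0$, and let $L_1=V^{k-1}\setminus L_0$. It follows that, for $i\in\{0,1\}$,
\begin{equation}\label{close}
d(L_i)\ge1/2-7\gamma\qquad\text{and}\qquad d(L(v)\triangle L_i)\le12\gamma\quad\text{for all }v\in X_i.
\end{equation}
By (\ref{link}) and (\ref{close}), there is a partition $V=V_0\cup V_1$ with $X_i\subseteq V_i$ such that $d(L(v)\cap L_i)\ge1/5$ for all $v\in V_i$. Each vertex of $V_i$ is then adjacent in $J$ to every other vertex of $X_i$.

Put $g(v)=i$ for $v\in V_i$ and $f(S)=i$ for $S\in L_i$. Call $(S,v)\in V^{k-1}\times V$ {\it bad} if exactly one of the statements $S\in L(v)$ and $f(S)=g(v)$ holds. By (\ref{close}), the bad pairs have density at most $13\gamma$. At least $n^{k-1}/3$ tuples of $L_i$ have distinct entries, and each of them lies in at least $n/2-|V_i|$ bad pairs. Hence
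\begin{equation}\label{sizes}
(1/2-39\gamma)n\le|V_i|\le(1/2+39\gamma)n\qquad\text{for }i\in\{0,1\}.
\end{equation}
The links of any $100$ vertices of $X_i$ have an intersection of density at least $1/2-1207\gamma$. So $X_0$ and $X_1$ are closed, by Lemma~\ref{connect}.

For $S=(v_1,\ldots,v_{k-1})$ let $\phi(S)=f(S)+g(v_1)+\cdots+g(v_{k-1})\bmod2$.

\begin{claim}\label{phi}
There is $\kappa\in\{0,1\}$ such that $\phi(S)=\kappa$ for all but at most $26k\gamma n^{k-1}$ tuples $S$.
\end{claim}
\noindent{\it Proof of Claim~\ref{phi}:}
Choose $v_1,\ldots,v_k\in V$ independently and uniformly. Let $S=(v_1,\ldots,v_{k-1})$, fix $j<k$, and obtain $S'$ from $S$ by replacing $v_j$ with $v_k$. Then $S\in L(v_k)$ if and only if $S'\in L(v_j)$. If neither $(S,v_k)$ nor $(S',v_j)$ is bad, it follows that $f(S)+g(v_k)\equiv f(S')+g(v_j)\pmod2$, that is, $\phi(S)=\phi(S')$. So resampling one coordinate changes $\phi$ with probability at most $26\gamma$. Resampling all coordinates in turn shows that $\phi$ differs on two independent tuples with probability at most $26k\gamma$. The claim follows by averaging. \quad\rule{1mm}{2mm}

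\medskip
Call $S\in V^{k-1}$ {\it typical} if its entries are distinct, $\phi(S)=\kappa$, and $S$ lies in at most $\eta n$ bad pairs. The other tuples have density at most
\[
k^2/n+26k\gamma+13\gamma/\eta\le\sqrt{\gamma_0}/(3^ks).
\]
As $s\eta=1/100$, we obtain the following two properties.
\begin{itemize}
\item[(T1)] In a product of $k-1$ subsets of $V$, each of size at least $n/3$, the proportion of tuples that are not typical is at most $\sqrt{\gamma_0}/s$.
\item[(T2)] Let $A_l\subseteq V_{j_l}$ have size $a_l$ for $l\in[k-1]$, and let $i=\kappa+j_1+\cdots+j_{k-1}\bmod2$. If all tuples of $A_1\times\cdots\times A_{k-1}$ are typical, then this product lies in the links of all but at most $n/100$ vertices of $V_i$.
\end{itemize}

Put $b=a_1+a_2$ and $\tau=\kappa a_k$. A copy of $K$ in $X_0\cup X_1$ has {\it type I} if it has $\tau$ vertices in $X_1$, and {\it type II} if it has $\tau+b$ vertices in $X_1$.

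\begin{claim}\label{types}
For every $F$ with $|F|\le\gamma n$, there are copies of both types disjoint from $F$.
\end{claim}
\noindent{\it Proof of Claim~\ref{types}:}
Let $(j_1,\ldots,j_{k-1})$ be $(0,\ldots,0)$ for type I and $(1,1,0,\ldots,0)$ for type II. Choose independent random $a_l$-sets $A_l\subseteq X_{j_l}\setminus F$ for $l\in[k-1]$. By (T1), with positive probability all $s$ tuples of their product are typical. By (T2) we can then choose the last class in $X_\kappa\setminus F$. \quad\rule{1mm}{2mm}

\medskip
A {\it switch} consists of a vertex of $X_0$ and a vertex of $X_1$, called its {\it ends}, and a connector of size $2h-1$ for them.

\begin{claim}\label{switch}
There are $b$ pairwise disjoint switches.
\end{claim}
\noindent{\it Proof of Claim~\ref{switch}:}
As $b(2h+1)\le3h^2$, it suffices to find a switch avoiding a given set $F$ of size at most $3h^2$. Write $\zeta=\zeta(n,K)$ and $\nu=\lceil n/2\rceil$. Choose $i$ with $|V_i|\le n/2$, and $j_1,\ldots,j_{k-1}\in\{0,1\}$ with $\kappa+\sum_lj_l\equiv i\pmod2$. By (\ref{sizes}) there are sets $Z_l\subseteq V_{j_l}\setminus F$ of size $\nu'=\lceil(1/2-40\gamma)n\rceil\le\nu$. They need not be disjoint.

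By (\ref{codeg}), every typical tuple has more than $(1+\eps)\zeta$ neighbours in $V_{1-i}\setminus F$. By (T1) and (\ref{sizes}), the link of some $v\in V_{1-i}\setminus F$ therefore contains more than
\[
\frac{(1-\sqrt{\gamma_0})(\nu')^{k-1}(1+\eps)\zeta}{(1/2+39\gamma)n}\ge\zeta\nu^{k-2}=z(\nu;a_1,\ldots,a_{k-1})
\]
typical tuples of $Z_1\times\cdots\times Z_{k-1}$. These tuples contain a product $A_1\times\cdots\times A_{k-1}$ with $|A_l|=a_l$. By (T2), it extends to a copy of $K$ whose last class lies in $X_i\setminus F$. Removing a vertex $x$ of the last class leaves an $\{x,v\}$-connector $Q_1$ of size $h-1$.

Choose a new vertex $y\in X_{1-i}\setminus F$. As $vy$ is an edge of $J$, Lemma~\ref{connect} gives a $\{v,y\}$-connector $Q_2$ of size $h-1$ avoiding $F\cup Q_1\cup\{x\}$. Then $Q_1\cup Q_2\cup\{v\}$ is an $\{x,y\}$-connector of size $2h-1$. \quad\rule{1mm}{2mm}

\begin{proof}[Proof of Lemma~\ref{extremal}]
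Fix $b$ disjoint switches. Take $R$ from Lemma~\ref{reservoir}, avoiding $F_0$ and the switches, and put $M=3|R|$. Let $R'$ consist of $R$, the $2b$ ends, and at most two new vertices of $X_0\cup X_1$, chosen so that both $|R'\cap X_i|$ are even. Then $|R'|\le2|R|$.

By Claim~\ref{types}, choose $2M$ copies of each type, disjoint from each other, from $R'$ and from the switches. Let $Y$ consist of $R'$ and their vertices, so that $|Y|=|R'|+4Mh\le13h|R|$. Each $Y\cap X_i$ has even size at least $\rho n$. By (\ref{room}) we can apply Lemma~\ref{template} to $Y\cap X_0$ and then to $Y\cap X_1$, each time avoiding all vertices chosen before. Let $T_0$ and $T_1$ be the resulting sets. Let $W$ be the union of $Y$, $T_0$, $T_1$ and the switches. Then $|W|\le\gamma n$ by (\ref{room}). Since $h$ divides $|T_i|+|Y\cap X_i|/2$ for each $i$, we have
\[
|W|\equiv|R'|/2-b\pmod h.
\]

Let $U\subseteq V\setminus W$ be such that $|U|\le2\xi n$ and $h$ divides $|W|+|U|$. Take $B\subseteq R$ from Lemma~\ref{reservoir}. As $|B|\equiv-|U|\pmod h$, there are integers $j,j'$ and $0\le e<b$ with
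\[
jh=|R'|/2-|B|-b,\qquad j'b+e=|R'\cap X_1|/2-|B\cap X_1|-j\tau .
\]
Here $|jh|\le|R|$, and so $|j'|\le2|R|$. Thus $M+j-j'$ and $M+j'$ lie between $0$ and $2M$.

Tile $U\cup B$. Let the connectors of $e$ switches take their ends in $X_1$, and let the other $b-e$ take their ends in $X_0$. Use $M+j-j'$ of the chosen copies of type I and $M+j'$ of type II. The number of vertices of $Y$ now covered is
\[
|B|+b+(2M+j)h=|R'|/2+2Mh=|Y|/2,
\]
and the number of these in $X_1$ is
\[
|B\cap X_1|+e+M(2\tau+b)+j\tau+j'b=|R'\cap X_1|/2+M(2\tau+b)=|Y\cap X_1|/2 .
\]
So exactly half of each $Y\cap X_i$ is uncovered, and that half can be tiled together with $T_i$. Hence $W$ is absorbing.
\end{proof}

\end{document}
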